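\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hh}{\operatorname{H}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\LT}{\otimes^{\operatorname{L}}}
\newcommand{\cone}[2]{#1/\!\!/#2}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

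\title[Ext symmetry without the Gorenstein condition]
{Symmetry of Ext vanishing without the Gorenstein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen proved that over a commutative local Gorenstein ring, the
eventual vanishing of $\Ext$ is symmetric for modules of finite
complete intersection dimension.

This paper determines all commutative noetherian local rings for which
that conclusion holds.  Apart from the trivial case where all such
modules have finite projective dimension, they are precisely the rings
whose periodic modules are totally reflexive.  Over these rings even
the rate of growth of $\Ext$ is symmetric.

It follows that the Gorenstein condition can be deleted if the ring has
codepth at most $4$, or is Cohen-Macaulay of multiplicity at most $15$,
or satisfies $\fm^3=0$.  A single example shows that all three bounds
are optimal.
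\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a commutative noetherian local ring with maximal ideal
$\fm$, and let $M$ and $N$ be finitely generated $A$-modules.  Avramov
and Buchweitz \cite{AB} discovered that
\begin{equation}
\label{equ:symmetry}
  \Ext_A^{\gg 0}(M,N)=0 \;\Leftrightarrow\; \Ext_A^{\gg 0}(N,M)=0
\end{equation}
if $A$ is a complete intersection.  J\o rgensen \cite[thm.\ 4.1]{J}
extended this to the case where $A$ is Gorenstein and $M$ and $N$ have
finite complete intersection dimension (CI-dimension) in the sense of
\cite{AGP}.

Later work has weakened the condition on the modules.  Over a
Gorenstein ring it is enough that one of them has reducible complexity
\cite[cor.\ 4.2]{Sa} or finite quasi-projective dimension
\cite[thm.\ 6.16]{GJT}.  No condition on the modules is needed over the
AB rings of \cite{HJ}, but some condition is needed in general
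\cite{JS1}.  All these results assume that $A$ is Gorenstein; a symmetry
of a different kind over Cohen-Macaulay rings is given in
\cite[thm.\ 5.2]{GP}.

Modules of finite CI-dimension behave in many respects like modules
over a complete intersection, whatever the ring.  So the natural
question left by J\o rgensen's theorem is whether the condition on the
ring can be removed.  This paper shows that it cannot be removed
altogether, and finds the exact condition which replaces it.

Say that $A$ has property (P) (``Periodicity'') if each module which is
its own first syzygy is totally reflexive.  Gorenstein rings have this
property, and so do many others.  The main result, theorem
\ref{thm:main}, is that the following are equivalent.
\begin{enumerate}
\item[(i)] The symmetry \eqref{equ:symmetry} holds for all $M$ and $N$
of finite CI-dimension.
\item[(ii)] The complexities $\cx_A(M,N)$ and $\cx_A(N,M)$ are equal
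for all $M$ and $N$ of finite CI-dimension.
\item[(iii)] Either $A$ has property (P), or each module of finite
CI-dimension has finite projective dimension.
\end{enumerate}

Theorem \ref{thm:small} deduces that (i) and (ii) hold for every local
ring of codepth at most $4$, for every Cohen-Macaulay local ring of
multiplicity at most $15$, and whenever $\fm^3=0$.  It also shows that
they fail over an artinian ring of codepth $5$ and length $16$ with
$\fm^4=0$.  Finally, theorem \ref{thm:onemodule} uses a variant of (P),
called property (G) (``G-dimension''), to extend the one module result
of \cite{Sa} beyond Gorenstein rings.

The method is to pass from the pair $(M,N)$ to the complex
$\RHom_A(M,N)$, whose dual is $\RHom_A(N,M)$ in the situation at hand.
This idea comes from \cite{HJ} and \cite{J}, where the Gorenstein
condition guarantees that the dual of a bounded complex is bounded.
Here the complex is first cut down to a periodic one, to which property
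(P) applies.  For the converse, an arbitrary periodic complex is twisted
into one of finite CI-dimension.

Section \ref{sec:PG} introduces the two properties, and section
\ref{sec:operators} prepares the cohomology operators.  Section
\ref{sec:abstract} proves that the properties imply symmetry, and
section \ref{sec:necessity} that (P) is necessary.  Section
\ref{sec:rings} gives rings with and without (P), and section
\ref{sec:theorems} assembles the symmetry theorems.

\section{Properties (P) and (G)}
\label{sec:PG}

\begin{Setup}
Throughout, $A$ is a commutative noetherian local ring with maximal
ideal $\fm$ and residue field $k$.  Its codepth is its embedding
dimension minus its depth.  Ungraded modules are finitely generated.

The derived category of complexes with finitely generated total
homology is $\Db(A)$, the suspension is $\Sigma$, and
$X^*=\RHom_A(X,A)$.  The graded module $\bigoplus_i\Ext_A^i(X,Y)$ is
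written $\Ext_A(X,Y)$, and is called bounded if it vanishes in high
degrees.  A complex of finitely generated free modules which is zero in
low homological degrees is perfect if and only if $\Ext_A(X,k)$ is
bounded.

A complex $X$ in $\Db(A)$ has finite G-dimension if $X^*$ is in
$\Db(A)$ and $X\rightarrow X^{**}$ is an isomorphism.  Equivalently, the
high syzygies of $X$ are totally reflexive \cite[sec.\ 2.3]{C}.  Such
complexes form a thick subcategory which contains $A$ and is closed
under $(-)^*$.
\end{Setup}

\begin{Definition}[Properties (P) and (G)]
Consider exact sequences of $A$-modules
\begin{equation}
\label{equ:LFL}
  0\rightarrow L\rightarrow F\rightarrow L\rightarrow 0.
\end{equation}
The ring $A$ has property (P) if $L$ is totally reflexive whenever $F$
is free.  It has property (G) if $L$ is totally reflexive whenever $F$
is totally reflexive.
\end{Definition}

\begin{Remark}
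\label{rmk:differential}
Let $F$ in \eqref{equ:LFL} be totally reflexive, and let $d$ be the
composite $F\rightarrow L\rightarrow F$.  Then
$\cdots\xrightarrow{d}F\xrightarrow{d}F$ resolves $L$, so for each
$i\geqslant1$, the module $\Ext_A^i(L,A)$ is the homology of
$\Hom_A(F,A)$ with respect to $\Hom_A(d,A)$.  If this homology is zero,
then dualizing \eqref{equ:LFL} twice shows that $L$ is totally
reflexive.  Otherwise $\Ext_A(L,A)$ is unbounded.

In particular, Gorenstein rings have property (G).  Clearly (G) implies
(P).
\end{Remark}

\begin{Definition}
Let $X$ be in $\Db(A)$ and let $\eta\in\Ext_A^n(X,X)$ with $n>0$.  A cone
of $\eta:X\rightarrow\Sigma^nX$ is denoted by $\cone{X}{\eta}$.  If it is
perfect, then $\eta$ is called a period and $X$ is called periodic.

Two complexes are stably equivalent if they are joined by a chain of
suspensions and morphisms with perfect cones.  The reducible complexes
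form the smallest class which contains the perfect complexes, and which
contains $X$ whenever some $\cone{X}{\eta}$ is stably equivalent to a
member of the class.  This includes the modules of reducible complexity
of \cite{Be}.
\end{Definition}

\begin{Remark}
For $W$ in $\Db(A)$, the module $\Ext_A(\cone{X}{\eta},W)$ is bounded if
and only if $\eta$ acts bijectively in high degrees, or ``eventually
bijectively'', on $\Ext_A(X,W)$.  In that case $\Ext_A(X,W)$ is finitely
generated over $A[\eta]$.  So $\eta$ is a period if and only if it is
eventually bijective on $\Ext_A(X,k)$, and powers of periods are periods.

A complex is stably equivalent to its high syzygies.  If $X$ and $W$
have finite G-dimension, then boundedness of $\Ext_A(X,W)$ depends only
on their stable equivalence classes.
\end{Remark}

\begin{Lemma}
\label{lem:PG}
\begin{enumerate}
\item[(i)] The ring $A$ has property {\rm (P)} if and only if each
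periodic complex has finite G-dimension.  If {\rm (P)} fails, then there
is a periodic complex $X$ with $\Ext_A(X,A)$ unbounded.
\item[(ii)] The ring $A$ has property {\rm (G)} if and only if $X$ has
finite G-dimension whenever some $\cone{X}{\eta}$ does.
\end{enumerate}
\end{Lemma}

\begin{proof}
Represent $\eta$ by a chain map $F\rightarrow\Sigma^nF$, where $F$ is a
free resolution of $X$, and set
$\Omega_i=\Coker(F_{i+1}\rightarrow F_i)$.  For $j\gg0$ the mapping cone
gives an exact sequence
\[
  0\rightarrow\Omega_{j-n}\rightarrow G\rightarrow\Omega_{j-1}
  \rightarrow0,
\]
where $G$ is the $j$'th syzygy of $\cone{X}{\eta}$.  So $G$ is free if
the cone is perfect, and totally reflexive if the cone has finite
G-dimension.  Adding the sequences
$0\rightarrow\Omega_{i+1}\rightarrow F_i\rightarrow\Omega_i\rightarrow0$
for $j-n\leqslant i\leqslant j-2$ gives a sequence \eqref{equ:LFL} with
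$L=\Omega_{j-n}\oplus\cdots\oplus\Omega_{j-1}$.  Property (P),
respectively (G), makes $L$ totally reflexive, and then $X$ has finite
G-dimension.

Conversely, \eqref{equ:LFL} gives a morphism $L\rightarrow\Sigma L$ with
cone $\Sigma F$, and the remaining claims follow from remark
\ref{rmk:differential}.
\end{proof}

The next lemma is a form of the rigidity of Tate cohomology; compare
\cite[lem.\ 1.3]{J} and \cite{Sa}.

\begin{Lemma}
\label{lem:evaluation}
Let $M$ and $N$ be in $\Db(A)$, with $M$ reducible and of finite
G-dimension.  Then $\Ext_A(M,N)$ is bounded if and only if $M^*\LT_AN$
is in $\Db(A)$.  In this case $M^*\LT_AN\cong\RHom_A(M,N)$.
\end{Lemma}

\begin{proof}
Let $F$ and $F_N$ be free resolutions of $M$ and $N$, and let $t^i(M)$
be the $i$'th cohomology of the cone of the natural map
\[
  \Hom_A(F,A)\otimes_AF_N\rightarrow\Hom_A(F,F_N).
\]
This is a cohomological functor of $M$ which vanishes on perfect
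complexes.  Since $M^*$ is bounded, $t^i(M)\cong\Ext_A^i(M,N)$ for
$i\gg0$, while $t^i(M)\cong\Hh^{i+1}(M^*\LT_AN)$ for $i\ll0$.

It is therefore enough to show that $t(M)=0$ if $t^i(M)=0$ either for
all $i\gg0$ or for all $i\ll0$.  Either condition passes to
$\cone{M}{\eta}$ and to stably equivalent complexes.  By induction on
the length of a reduction of $M$, there is an $\eta$ with
$t(\cone{M}{\eta})=0$.  Then $t^i(M)$ is periodic in $i$, hence zero.
\end{proof}

\section{Cohomology operators}
\label{sec:operators}

\begin{Setup}
\label{set:CI}
A quasi-deformation is a flat local homomorphism
$A\rightarrow A'=Q/(f_1,\ldots,f_c)$, where $Q$ is local and
$f_1,\ldots,f_c$ is a regular sequence.  Write $X'=X\otimes_AA'$.  A
complex $X$ in $\Db(A)$ has finite CI-dimension if $X'$ is perfect over
$Q$ for some quasi-deformation.  This passes to $\cone{X}{\eta}$ and to
stably equivalent complexes.  The isomorphism
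\begin{equation}
\label{equ:Qdual}
  \RHom_{A'}(X',A')\cong\Sigma^c\RHom_Q(X',Q)
\end{equation}
shows that it passes to $X^*$, and that $X$ has finite G-dimension.

Let $Y$ be in $\Db(A')$.  Lift the differential of a free resolution of
$Y$ to $Q$, and write its square as $\sum f_j\tau_j$.  The $\tau_j$
define the operators $\chi_j\in\Ext^2_{A'}(Y,Y)$ of Eisenbud \cite{E}.
They commute with morphisms of all degrees, so $\Ext_{A'}(Y,W)$ is a
module over $A'[\chi]=A'[\chi_1,\ldots,\chi_c]$, with the same action
through either argument.  By Gulliksen's theorem this module is finitely
generated if $\Ext_Q(Y,W)$ is bounded.  See \cite{Gu} and \cite{AS}, and
\cite{AI} for the formulation with complexes.
\end{Setup}

\begin{Definition}
Let $E$ be a graded $A$-module with finitely generated components.  Its
complexity $\cx E$ is the least $r\geqslant0$ for which
$\dim_kE^i/\fm E^i=O(i^{r-1})$ as $i\rightarrow\infty$.  As in
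\cite{AB}, set $\cx_A(M,N)=\cx\Ext_A(M,N)$ and $\cx_AM=\cx_A(M,k)$.
\end{Definition}

Thus $\cx E=0$ means that $E$ is bounded, and $\cx E$ is unchanged by
flat local base change.  If $E\neq0$ is finitely generated over a
polynomial ring $S$ over $A$ with variables of degree $2$, then $\cx E$
is the Krull dimension of $E/\fm E$.  It then depends only on the support
of $E$, so it does not increase on passing to graded $S$-submodules.

The following descent argument is essentially from \cite[sec.\ 4]{AGP}.

\begin{Lemma}
\label{lem:operators}
Let $M$ in $\Db(A)$ have finite CI-dimension.  Let $C$ in $\Db(A)$ have
$M$ as a direct summand, and suppose that $\Ext_A(C,C)$ is a finitely
generated $A$-algebra.  The choice $C=M$ is permitted.

Then there is a polynomial ring $S$ over $A$ in finitely many variables
of degree $2$, with a graded homomorphism to the centre of
$\Ext_A(C,C)$, so that for each $W$ in $\Db(A)$ the following hold.  The
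$S$-module $\Ext_A(M,W)$ is finitely generated, and so is $\Ext_A(W,M)$
if $W$ has finite G-dimension.
\end{Lemma}

\begin{proof}
Choose a quasi-deformation with $M'$ perfect over $Q$.  Then
$\Ext_Q(M',W')$ is bounded.  If $W$ has finite G-dimension, then
$\Ext_Q(W',M')$ is bounded by \eqref{equ:Qdual}.  So both modules in the
lemma become finitely generated over $A'[\chi]$ after tensoring with
$A'$.  In particular $\Ext_A(M,M)\otimes_AA'$ is a finitely generated
algebra, and by faithful flatness so is $\Ext_A(M,M)$.

Let $Z$ be the module of central elements in $\Ext_A^2(C,C)$.  It is the
intersection of the kernels of the commutators with finitely many
algebra generators.  By flatness, $Z\otimes_AA'$ is the module of central
elements in $\Ext^2_{A'}(C',C')$, so it contains the $\chi_j$.  Let the
variables of $S$ map to generators of $Z$.  Central elements commute
with the projection onto $M$, so $S$ acts on $M$.  The two modules become
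finitely generated over $S\otimes_AA'$, and faithful flatness finishes
the proof.
\end{proof}

\begin{Lemma}
\label{lem:cut}
In lemma \ref{lem:operators}, let $\eta\in S$ be homogeneous of positive
degree.  Then
\[
  \cx_A(\cone{M}{\eta},W)=\cx E/\eta E
  \quad\mbox{for}\quad E=\Ext_A(M,W).
\]
If $W$ has finite G-dimension, then also
\[
  \cx_A(W,\cone{M}{\eta})=\cx E/\eta E
  \quad\mbox{for}\quad E=\Ext_A(W,M).
\]
\end{Lemma}

\begin{proof}
In either case, up to shifts, the $\Ext$ module of the cone has
$E/\eta E$ as a submodule with quotient $(0:_E\eta)$.  The latter is a
finitely generated $S$-module whose support lies in that of $E/\eta E$.
This gives $\leqslant$.  After tensoring with $A'$, the inclusion of
$E/\eta E$ is an inclusion of finitely generated $A'[\chi]$-modules.  This
gives $\geqslant$.
\end{proof}

\begin{Remark}
\label{rmk:parameter}
If $\cx E\geqslant1$, call $\eta$ a parameter for $E$ if it avoids the
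primes of maximal dimension in the support of $E/\fm E$.  Then
$\cx E/\eta E=\cx E-1$.  By homogeneous prime avoidance, finitely many
such modules have a common parameter.  Taking $E=\Ext_A(M,k)$ shows that
complexes of finite CI-dimension are reducible, and that $S$ contains a
period of $M$ if $\cx_AM\leqslant1$.
\end{Remark}

\section{Abstract $\Ext$ vanishing results}
\label{sec:abstract}

\begin{Theorem}
\label{thm:tensor}
Let $A$ have property {\rm (P)}, and let $M$ and $N$ in $\Db(A)$ have
finite CI-dimension.  If $X=M\LT_AN$ is in $\Db(A)$, then $\Ext_A(X,A)$
is bounded.
\end{Theorem}

\begin{proof}
Write $E=\Ext_A(X,A)\cong\Ext_A(M,N^*)$, and use induction on
$\cx_AM+\cx_AN$.  If $M$ or $N$ is perfect, then $X$ has finite
G-dimension.

Suppose that $\cx_AM\geqslant2$ and that $E$ is unbounded.  Take $S$ from
lemma \ref{lem:operators} with $C=M$.  The support of $E/\fm E$ contains
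a homogeneous prime $\fp$ with $\dim S/\fp=1$.  No prime of dimension
$\cx_AM$ contains $\fp$, so $\fp$ contains a parameter $\eta$ for
$\Ext_A(M,k)$.  Then $E/\eta E$ is unbounded, and hence so is
$\Ext_A((\cone{M}{\eta})\LT_AN,A)$.  This contradicts the inductive
hypothesis.  The case $\cx_AN\geqslant2$ is the same.

It remains to treat $\cx_AM=\cx_AN=1$.  Choose periods of $M$ and $N$ of
the same even degree $n$.  They induce commuting elements $\alpha$ and
$\beta$ of $\Ext_A^n(X,X)$.  The complex $\cone{X}{\alpha}$ is the tensor
product of $N$ with a perfect complex, so has finite G-dimension.  Hence
there is an $i_0$ so that $\alpha:E^i\rightarrow E^{i+n}$ is bijective
for $i\geqslant i_0$.

By the Cayley-Hamilton theorem, the endomorphism $\alpha^{-1}\beta$ of
$E^{i_0}\oplus\cdots\oplus E^{i_0+n-1}$ is a root of a monic polynomial
over $A$ of some degree $s\geqslant1$.  So there is an element
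\[
  g=\beta^s+a_1\beta^{s-1}\alpha+\cdots+a_s\alpha^s
\]
which annihilates these $n$ modules.  As $g$ commutes with $\alpha$, it
annihilates $E^{\geqslant i_0}$.

The complex $Y=\cone{X}{g}$ is periodic.  To see this, note that
\[
  \Ext_A(X,k)\cong\Ext_A(M,k)\otimes_k\Ext_A(N,k)
\]
is finitely generated over the polynomial ring $k[\alpha,\beta]$.  The
kernel and cokernel of $g$ on this module are finitely generated over
$k[\alpha,\beta]/(g)$, hence over $k[\alpha]$, so $\alpha$ is eventually
bijective on both.  Since $\alpha$ commutes with $g$, it extends to a
morphism of the triangle defining $Y$.  The five lemma shows that the
resulting morphism $Y\rightarrow\Sigma^nY$ is eventually bijective on
$\Ext_A(Y,k)$, so it is a period.

By lemma \ref{lem:PG}, $Y$ has finite G-dimension.  So $g$ is eventually
bijective on $E$.  It is also eventually zero, whence $E$ is bounded.
\end{proof}

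\begin{Theorem}
\label{thm:abstract}
Let $M$ and $N$ be in $\Db(A)$.  Suppose that either
\begin{enumerate}
\item[(i)] $A$ has property {\rm (P)}, and $M$ and $N$ have finite
CI-dimension, or
\item[(ii)] $A$ has property {\rm (G)}, $M$ is reducible, and $N$ has
finite G-dimension.
\end{enumerate}
Then \eqref{equ:symmetry} holds.  If $M$ has finite CI-dimension, then
moreover $\cx_A(M,N)=\cx_A(N,M)$.
\end{Theorem}

\begin{proof}
In both cases $M$ is reducible and has finite G-dimension; in case (ii)
the latter follows by induction from lemma \ref{lem:PG}.  If
$\Ext_A(M,N)$ is bounded, then $X=M^*\LT_AN$ is in $\Db(A)$ by lemma
\ref{lem:evaluation}, and
\[
  X^*\cong\RHom_A(N,M^{**})\cong\RHom_A(N,M).
\]
In case (i), this is bounded by theorem \ref{thm:tensor}.

In case (ii), $X$ has finite G-dimension, by induction on the length of
a reduction of $M$.  Indeed, this is clear if $M$ is perfect.  Otherwise
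$(\cone{M}{\eta})^*\LT_AN$ is bounded, and for a suitable $\eta$ it has
finite G-dimension by the inductive hypothesis.  It is a suspension of
the cone of $\eta^*\otimes N$ on $X$, so lemma \ref{lem:PG} applies.

This proves $\Rightarrow$ in \eqref{equ:symmetry}.  The pair $(M^*,N^*)$
satisfies the same hypotheses, and
$\RHom_A(M^*,N^*)\cong\RHom_A(N,M)$.  So $\Leftarrow$ follows as well.

For the complexities, use induction on $\cx_AM$.  If one of them is
zero, then so is the other by \eqref{equ:symmetry}.  Otherwise $M$ is not
perfect.  Choose a common parameter $\eta$ for $\Ext_A(M,k)$,
$\Ext_A(M,N)$ and $\Ext_A(N,M)$.  By lemma \ref{lem:cut}, replacing $M$
with $\cone{M}{\eta}$ lowers all three complexities by one, and the
inductive hypothesis gives the equality.
\end{proof}

\section{Necessity of property (P)}
\label{sec:necessity}

The definition of CI-dimension only provides a deformation of a flat
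extension of $A$.  The first task is to extract from it a complex which
is defined over $A$ itself.

\begin{Setup}
\label{set:Tate}
Suppose that $A$ has a module of finite CI-dimension and infinite
projective dimension.  Let $K$ be the Koszul complex on a minimal
generating set $x_1,\ldots,x_n$ of $\fm$, with exterior variables
$e_1,\ldots,e_n$.  For a cycle $z$ in $K_1$, let
\[
  T=K\langle y\mid\partial y=z\rangle=\bigoplus_{j\geqslant0}Ky^{(j)}
\]
be the DG algebra obtained by adjoining a divided power variable of
degree $2$, as in Tate \cite{T}.  The coefficients of $z$ are in $\fm$,
so $T$ is a minimal complex and is not perfect.  The $K$-linear map
$\eta:y^{(j)}\mapsto y^{(j-1)}$ gives an exact sequence of complexes
\begin{equation}
\label{equ:KTT}
  0\rightarrow K\rightarrow T\xrightarrow{\eta}\Sigma^2T\rightarrow0.
\end{equation}
\end{Setup}

\begin{Lemma}
\label{lem:Tate}
The cycle $z$ can be chosen so that $T$ is in $\Db(A)$ and has finite
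CI-dimension.  Then $\eta$ is a period of $T$, and $\Hh_i(T)=0$ for
$i\geqslant\codepth A$.
\end{Lemma}

\begin{proof}
Let $M$ have infinite projective dimension, with $M'$ perfect over $Q$
for some quasi-deformation, and let $\fm'$ be the maximal ideal of $A'$.
Lift the images of the $x_i$ to $Q$, and let $\widetilde K$ be the Koszul
complex over $Q$ on the lifts.

A minimal free resolution $G$ of $k$ ends with $K_1\rightarrow K_0$, and
a basis of $G_2$ maps to cycles $z_l$ in $K_1$.  Lift these to
$\widetilde z_l$ in $\widetilde K_1$, and write
$\partial\widetilde z_l=\sum_ja_{lj}f_j$.  The complex $G'$ resolves
$W=A'/\fm A'$, and by construction
\[
  \chi_j\in\Ext^2_{A'}(W,W)=\Hom_{A'}(G'_2,W)
\]
sends the $l$'th basis element to the class of $a_{lj}$.

Suppose that no $a_{lj}$ is a unit.  Then $\chi_j$ is in
$\fm'\Ext^2_{A'}(W,W)$ for each $j$, so $\chi_jE\subseteq\fm'E$ for
\[
  E=\Ext_{A'}(M',W)\cong\Ext_A(M,k)\otimes_AA'.
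\]
As $E$ is finitely generated over $A'[\chi]$, it follows that $E$ is
bounded.  This contradicts $\pd_AM=\infty$.

So some $a_{lj}$ is a unit.  Put $z=z_l$ and
$\widetilde z=\widetilde z_l$, and replace $Q$ with
$Q/(f_i\mid i\neq j)$.  Now $A'=Q/(f)$ for the non-zero-divisor
$f=\partial\widetilde z$.  Consider
\[
  \widetilde T=\widetilde K\langle e,y\mid
  \partial e=f,\ \partial y=\widetilde z-e\rangle .
\]
The map $\widetilde T\rightarrow T'$ which kills $e$ and $f$ is a
quasi-isomorphism, since $f$ is a non-zero-divisor.  The inclusion
$\widetilde K\rightarrow\widetilde T$ is a quasi-isomorphism, since the
cycle $\widetilde z-e$ can be used as exterior variable in place of $e$.
Hence $T'$ is perfect over $Q$, and the first claim follows.

By \eqref{equ:KTT}, $\eta$ is a period.  If $s$ is the top degree of
$\Hh(T)$, then the same sequence gives $\Hh_{s+1}(K)\cong\Hh_s(T)\neq0$.
So $s+1\leqslant\codepth A$ by depth sensitivity of the Koszul complex.
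\end{proof}

From now on, $z$ is chosen as in the lemma.

\begin{Lemma}
\label{lem:independent}
In setup \ref{set:Tate}, suppose that $A$ fails property {\rm (P)}.  Then
there is a periodic complex $X$ so that $X\otimes_AT$ is in $\Db(A)$,
while $\Ext_A(X,A)$, $\Ext_A(X,T)$ and $\Ext_A(X,T^*)$ are unbounded.
\end{Lemma}

\begin{proof}
Lemma \ref{lem:PG} gives a complex $X_0$ with a period $\theta$, which
may be taken of even degree, so that $\Ext_A(X_0,A)$ is unbounded.  Put
$C=X_0\oplus T^*\oplus A$.  The algebra $\Ext_A(C,C)$ is finitely
generated, because its summands $\Ext_A(X_0,C)$, $\Ext_A(T^*,C)$ and
$\Ext_A(A,C)$ are finitely generated over $A[\theta]$, $A[\eta^*]$ and
$A$.  By lemma \ref{lem:operators} and remark \ref{rmk:parameter}, it has
a central element $\zeta$ of positive even degree whose component on
$T^*$ is a period.  The component on $A$ is zero for degree reasons.

Let $X$ be the cone of the component of $\zeta$ on $X_0$.  Centrality has
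three consequences.  First, $\theta$ induces an endomorphism of $X$,
which is a period by the five lemma.  Secondly, $\zeta$ is zero on
$\Ext_A(X_0,A)$, so $\Ext_A(X,A)$ is unbounded.  Thirdly, $\zeta$ is
eventually bijective on $\Ext_A(T^*,X_0)$, so $\Ext_A(T^*,X)$ is bounded.
Lemma \ref{lem:evaluation} then puts $T\otimes_AX$ in $\Db(A)$.

Finally, $K$ is self-dual up to suspension, so by \eqref{equ:KTT} it lies
in the thick subcategory generated by $T$, and in the one generated by
$T^*$.  If $\Ext_A(X,T)$ or $\Ext_A(X,T^*)$ were bounded, then so would
be $\Ext_A(X,K)$, and hence $\Ext_A(X,A)$ by Nakayama's lemma.
\end{proof}

\begin{Theorem}
\label{thm:necessity}
In setup \ref{set:Tate}, suppose that $A$ fails property {\rm (P)}.  Then
there are $A$-modules $M$ and $N$ of finite CI-dimension for which
$\Ext_A(N,M)$ is bounded and $\Ext_A(M,N)$ is not.
\end{Theorem}

\begin{proof}
Take $X$ from lemma \ref{lem:independent} and replace it with its minimal
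free resolution.  Let the chain map
$\theta:X\rightarrow\Sigma^{2m}X$ be a period.  The complex
$U=X\otimes_AT$ has the commuting chain endomorphisms
$\alpha=\theta\otimes1$ and $\beta=1\otimes\eta^m$.

Choose a quasi-deformation with $T'$ perfect over $Q$, and let $k'$ be
the residue field of $Q$.  The complex $\cone{U}{\alpha}$ is the tensor
product of $T$ with a perfect complex, so $(\cone{U}{\alpha})'$ is
perfect over $Q$.  Hence $\alpha$ is eventually bijective on
$\Ext_Q(U',k')$, and $\alpha^{-1}\beta$ has only finitely many
eigenvalues on the part of high degree.  Since $k[t]$ has infinitely many
monic irreducible polynomials, one of them has none of these eigenvalues
as a root.  Lifting it to $A[t]$ gives an element
\[
  g=\beta^s+a_1\beta^{s-1}\alpha+\cdots+a_s\alpha^s,\qquad s\geqslant1,
\]
which is eventually bijective on $\Ext_Q(U',k')$.  So $M=\cone{U}{g}$ has
$M'$ perfect over $Q$, and $M$ has finite CI-dimension.

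The next step is to compute $M\otimes_AT$.  Write $z=\sum c_ie_i$.  Since
$c_i\in\fm$, there are $b_i$ in $K_1$ with $\partial b_i=c_i$.  In
$T\otimes_AT$, denote elements of the second factor by a bar.  The
elements
\[
  u_i=e_i-\bar e_i,\qquad v=y-\bar y-\sum\bar b_iu_i
\]
are cycles, and can replace $e_i$ and $y$ as variables over the second
factor.  Hence
\[
  T\otimes_AT\cong T\otimes_A\Lambda\otimes_A\Gamma,
\]
where $\Lambda$ is the exterior algebra on the $u_i$ and $\Gamma$ is the
divided power algebra on $v$, both with zero differential.  Under this
isomorphism $\eta\otimes1$ acts by $v^{(j)}\mapsto v^{(j-1)}$.

So $U\otimes_AT\cong Y\otimes_A\Gamma$ with
$Y=X\otimes_AT\otimes_A\Lambda$, and $g\otimes1$ sends $\sum w_jv^{(j)}$
to the element whose $j$'th coefficient is
\[
  w_{j+ms}+a_1\alpha(w_{j+m(s-1)})+\cdots+a_s\alpha^s(w_j).
\]
Given a homogeneous target and arbitrary $w_0,\ldots,w_{ms-1}$ of the
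appropriate degrees, these expressions determine the remaining $w_j$
recursively.  Only finitely many are non-zero, because $Y$ vanishes in
low homological degrees.  Thus $g\otimes1$ is surjective, and its kernel
is isomorphic to $\bigoplus_{j<ms}\Sigma^{2j}Y$.  It follows that
$M\otimes_AT$ is isomorphic in the derived category to a non-empty finite
direct sum of suspensions of $X\otimes_AT$.

Put $N=T^*$.  Since $N^*\LT_AM\cong T\otimes_AM$ is bounded, so is
$\Ext_A(N,M)$ by lemma \ref{lem:evaluation}.  On the other hand,
$\Ext_A(M,N)\cong\Ext_A(M\otimes_AT,A)$ is a sum of shifts of the
unbounded module $\Ext_A(X,T^*)$.  Replacing $M$ and $N$ with high
syzygies gives modules with the same properties.
\end{proof}

\section{Rings with and without property (P)}
\label{sec:rings}

\begin{Proposition}
\label{pro:ascent}
Let $B$ be a quotient of $A$ by a regular sequence in $\fm$, or a local
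$A$-algebra which is a finite free $A$-module and has Gorenstein closed
fibre.  If $A$ has property {\rm (P)} or {\rm (G)}, then so does $B$.
\end{Proposition}

\begin{proof}
In both cases $B$ is perfect over $A$, and $\RHom_A(B,A)$ is a suspension
of $B$.  So on $\Db(B)$, the functors $\RHom_B(-,B)$ and $\RHom_A(-,A)$
agree up to suspension, and finiteness of G-dimension is the same over
both rings.  Perfect complexes over $B$ are perfect over $A$.  Now use
lemma \ref{lem:PG}.
\end{proof}

\begin{Remark}
\label{rmk:Golod}
Every Golod ring has property (G).  If it is not a hypersurface, then its
totally reflexive modules are free \cite[exa.\ 3.5]{AM}, and its modules
of infinite projective dimension have unbounded Betti numbers
\cite[thm.\ 5.3.3]{Av}.  So proposition \ref{pro:ascent} gives a large
supply of non-Gorenstein rings with (G), which have modules of finite
CI-dimension and arbitrarily high complexity.
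\end{Remark}

The next lemma is needed for rings of small codepth.

\begin{Lemma}
\label{lem:DG}
Let $B=k\oplus B_+$ be a finite dimensional graded commutative
$k$-algebra with $B_+$ in positive degrees, viewed as a DG algebra with
zero differential.  Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $B$ is isomorphic to a suspension of $\Hom_k(B,k)$.
\item[(b)] There is a homogeneous $w\in B_+\setminus B_+^2$ with
$wB_+=0$.
\item[(c)] $B\cong C\otimes_k\Lambda(e)$, where $C_+^2=0$ and $e$ has
degree $1$.
\end{enumerate}
Let $V$ be a DG $B$-module with finite dimensional homology which has an
endomorphism of positive degree with perfect cone.  Then $\Ext_B(V,B)$ is
bounded.
\end{Lemma}

\begin{proof}
Case (a) is clear.

In case (b), write $B_+=J\oplus kw$ for a graded ideal $J$.  If $J=0$ then
(a) holds, so let $J\neq0$.  The numbers $b_i=\dim_k\Tor_i^B(V,k)$ are
eventually periodic, and the sequence
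$0\rightarrow B_+\rightarrow B\rightarrow k\rightarrow0$ gives
\[
  b_{i+1}=\dim_k\Tor^B_i(V,J)+b_{i-|w|}\quad\mbox{for}\quad i\gg0.
\]
Summing over a period shows $\Tor^B_{\gg0}(V,J)=0$.  Let $\Omega$ be the
kernel of a minimal graded free cover $B\otimes_kW\rightarrow J$.  Then
$\Tor^B_{\gg0}(V,\Omega)=0$.  But
\[
  kw\otimes_kW\subseteq\Omega\subseteq
  (J\otimes_kW)\oplus(kw\otimes_kW),
\]
so $\Omega$ has a suspension of $k$ as a direct summand.  Hence $b_i=0$
for $i\gg0$, and $V$ is perfect.

In case (c), $B$ is finite free over $C$ and $\Hom_C(B,C)$ is a
suspension of $B$.  So $V$ satisfies the hypotheses over $C$, and
$\Ext_B(V,B)$ is a shift of $\Ext_C(V,C)$.  The algebra $C$ satisfies (a)
or (b).
\end{proof}

\begin{Proposition}
\label{pro:small}
Suppose that $A$ fails property {\rm (P)} and has a module of finite
CI-dimension and infinite projective dimension.  Set $c=\codepth A$.
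Then $c\geqslant5$ and $\fm^3\neq0$.  If $A$ is Cohen-Macaulay, then its
multiplicity is at least $4(c-1)$.
\end{Proposition}

\begin{proof}
Take $T$ and $X$ from lemmas \ref{lem:Tate} and \ref{lem:independent}.

Suppose that $c\leqslant4$.  Write the completion as $\widehat A=P/I$,
where $P$ is regular and the $x_i$ lift to a regular system of
parameters.  Lift $z$ to $\widetilde z$ in the Koszul complex of $P$, and
put $h=\partial\widetilde z\in I$.  Then $h\neq0$, since otherwise $z$
would be a boundary and $T$ would have unbounded homology.  Put
$R=P/(h)$.  By \cite[thm.\ 4]{T}, adjoining a variable to kill
$\widetilde z$ in the Koszul complex of $R$ gives a resolution $T_R$ of
$k$, and $T_R\otimes_R\widehat A=T\otimes_A\widehat A$.  Lemma
\ref{lem:Tate} now gives $\pd_R\widehat A\leqslant3$.

By \cite[prop.\ 1.3]{BE}, the minimal free resolution $G$ of $\widehat A$
over $R$ is a commutative DG algebra.  There are quasi-isomorphisms of DG
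algebras
\begin{equation}
\label{equ:formal}
  T\rightarrow T_R\otimes_R\widehat A\leftarrow T_R\otimes_RG
  \rightarrow k\otimes_RG=B.
\end{equation}
If $\pd_R\widehat A\leqslant2$, then $B$ is an exterior algebra or
$B_+^2=0$, by the Hilbert-Burch theorem.  If $\pd_R\widehat A=3$, then the
classification of Weyman and of Avramov, Kustin and Miller
\cite[thm.\ 2.1]{AKM} gives bases $\{\mathsf e_i\}$, $\{\mathsf f_i\}$,
$\{\mathsf g_i\}$ of $B_1$, $B_2$, $B_3$ whose non-zero products are, up to
graded commutativity, given by one line of the following table.
\[
\begin{array}{ll}
\mathbf{CI}: & \mathsf e_1\mathsf e_2=\mathsf f_3,\
  \mathsf e_2\mathsf e_3=\mathsf f_1,\ \mathsf e_3\mathsf e_1=\mathsf f_2,\
  \mathsf e_i\mathsf f_i=\mathsf g_1\ (i\leqslant3),\\
\mathbf{TE}: & \mathsf e_1\mathsf e_2=\mathsf f_3,\
  \mathsf e_2\mathsf e_3=\mathsf f_1,\ \mathsf e_3\mathsf e_1=\mathsf f_2,\\
\mathbf{B}: & \mathsf e_1\mathsf e_2=\mathsf f_3,\
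  \mathsf e_i\mathsf f_i=\mathsf g_1\ (i\leqslant2),\\
\mathbf{G}(r): & \mathsf e_i\mathsf f_i=\mathsf g_1\ (i\leqslant r),\\
\mathbf{H}(p,q): & \mathsf e_{p+1}\mathsf e_i=\mathsf f_i\ (i\leqslant p),\
  \mathsf e_{p+1}\mathsf f_{p+j}=\mathsf g_j\ (j\leqslant q).
\end{array}
\]
If some basis element does not occur in the relevant line, then $B$
satisfies (b) of lemma \ref{lem:DG}.  Otherwise, $\mathbf{CI}$ and
$\mathbf{G}(r)$ give (a), and $\mathbf{H}(p,q)$ gives (c), while
$\mathbf{TE}$ and $\mathbf{B}$ are impossible because they would make
$\sum(-1)^i\dim_kB_i$ equal to $1$ rather than $0$.

So lemma \ref{lem:DG} applies to $B$ in all cases.  The DG $T$-module
$X\otimes_AT$ has finite dimensional homology, and a period of $X$ induces
an endomorphism with perfect cone.  Transporting it along
\eqref{equ:formal} shows that
\[
  \Ext_T(X\otimes_AT,T)\cong\Ext_A(X,T)
\]
is bounded.  This contradicts lemma \ref{lem:independent}, so
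$c\geqslant5$.

Now let $A$ be Cohen-Macaulay, as it is if $\fm^3=0$.  The complexes $X$
and $T$ are periodic and not perfect, and their tensor product is bounded.
This is preserved by extending the residue field to be infinite and
dividing by a minimal reduction of $\fm$.  So it can be assumed that $A$
is artinian, with embedding dimension $c$ and with length $\ell$ equal to
the original multiplicity.

A period is represented by a chain map of the minimal free resolution
which is bijective in high degrees.  Summing high syzygies of $X$ over a
period therefore gives a sequence \eqref{equ:LFL} with $F$ free of rank
$r>0$ and $d(F)\subseteq\fm F$.  In the same way, $T$ gives $L_1$, $F_1$,
$r_1$ and $d_1$.  The modules $\Tor_i^A(L,L_1)$ vanish for $i\gg0$, hence
for all $i>0$ by periodicity.  So tensoring the two sequences shows that
$L\otimes_AL_1$ has length $rr_1\ell/4$.

On the other hand, $L\otimes_AL_1$ is the quotient of $F\otimes_AF_1$ by
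$2rr_1$ elements of $\fm(F\otimes_AF_1)$.  Reducing modulo $\fm^2$ shows
that its length is at least
\[
  rr_1(1+c)-2rr_1=rr_1(c-1).
\]
Hence $\ell\geqslant4(c-1)$.  Finally, $L\otimes_AL_1$ is isomorphic to
the image of $d\otimes d_1$, which lies in $\fm^2(F\otimes_AF_1)$.  If
$\fm^3=0$, then it is a vector space of dimension $rr_1$, which forces
$c\leqslant2$, a contradiction.
\end{proof}

Exact complexes of free modules with non-exact duals were constructed by
Jorgensen and \c{S}ega \cite{JS2}.  Their complexes are not periodic, but
the following periodic one lives over a ring with the same Hilbert series
as theirs.

\begin{Proposition}
\label{pro:example}
Let $k$ be any field.  With indices taken modulo $3$, set
\[
  B=k[x,y_1,y_2,y_3]/(x^2,\ y_iy_{i+1},\ y_i^2-xy_{i+1}\mid i=1,2,3).
\]
Then $B$ has Hilbert series $1+4t+3t^2$ and fails property {\rm (P)}.
\end{Proposition}

\begin{proof}
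The seven quadrics are independent, and $xy_1,xy_2,xy_3$ is a basis of
$B_2$.  Each $xy_iy_j$ is a multiple of $x^2$ in $B$, so $B_3=0$.

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be a basis of $B^3$, and
define $\tau(\varepsilon_{i+1})=y_i\varepsilon_i$.  Then $\tau^2=0$, so
\begin{equation}
\label{equ:complex}
  \cdots\rightarrow B^3\xrightarrow{x+\tau}B^3\xrightarrow{x-\tau}B^3
  \xrightarrow{x+\tau}B^3\rightarrow\cdots
\end{equation}
is a complex.  Its maps satisfy
\[
  (x\pm\tau)(y_j\varepsilon_{i+1})=
  \begin{cases}
  xy_j\varepsilon_{i+1} & \mbox{for } j\neq i,\\
  xy_i\varepsilon_{i+1}\pm xy_{i+1}\varepsilon_i & \mbox{for } j=i.
  \end{cases}
\]
The element $xy_{i+1}\varepsilon_i$ occurs in the first case, so the image
of $x\pm\tau$ contains all nine elements $xy_j\varepsilon_l$.  It also
contains the three independent elements $(x\pm\tau)(\varepsilon_i)$ of
degree one.  Both maps thus have rank at least $12$ over $k$.  As
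$\dim_kB^3=24$, the complex \eqref{equ:complex} is exact.

The transpose of $\tau$ is given by
$\tau^t(\varepsilon_i)=y_i\varepsilon_{i+1}$.  For
$w=\sum y_i\varepsilon_i$, it gives
\[
  \tau^t(w)=\sum y_i^2\varepsilon_{i+1}=\sum xy_{i+1}\varepsilon_{i+1}=xw.
\]
So $w$ is in the kernel of $x-\tau^t$.  It is not in the image of
$x+\tau^t$, whose part of degree one is spanned by the elements
$x\varepsilon_i+y_i\varepsilon_{i+1}$.  Hence the dual of
\eqref{equ:complex} is not exact.

Let $F=B^3\oplus B^3$ and $d(a,b)=((x-\tau)b,(x+\tau)a)$.  Then $L=d(F)$
sits in a sequence \eqref{equ:LFL}, and is not totally reflexive by
remark \ref{rmk:differential}.
\end{proof}

\begin{Lemma}
\label{lem:dual}
Let $B$ be a local ring with a sequence \eqref{equ:LFL} in which $F$ is
totally reflexive and $L$ is not.  Put $A=B[u]/(u^2)$ and $N=A/(u)$, and
let $M$ be $F$ with $u$ acting as $d$.  Then
\[
  \Ext_A^i(N,M)=0\quad\mbox{and}\quad\Ext_A^i(M,N)\neq0
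  \quad\mbox{for all}\quad i\geqslant1.
\]
The module $N$ has finite CI-dimension and $M$ has finite G-dimension.  If
$F$ is free, then $M$ has finite CI-dimension.
\end{Lemma}

\begin{proof}
The resolution $\cdots\xrightarrow{u}A\xrightarrow{u}A$ of $N$ shows that
$\Ext_A^i(N,M)$ is the homology of $(F,d)$, which is zero.  The module
$M$ has the resolution
\[
  \cdots\xrightarrow{u-d}A\otimes_BF\xrightarrow{u+d}A\otimes_BF
  \xrightarrow{u-d}A\otimes_BF,
\]
and $\Ext_A^{>0}(A\otimes_BF,N)\cong\Ext_B^{>0}(F,B)=0$.  So
$\Ext_A^i(M,N)$ is the homology of $\Hom_B(F,B)$, which is non-zero by
remark \ref{rmk:differential}.

As in proposition \ref{pro:ascent}, $M$ has finite G-dimension over $A$
since it has over $B$.  Write $A=Q/(u^2)$ with $Q=B[[u]]$.  Then
$N=Q/(u)$, and $M$ is the cokernel of the injective endomorphism $u-d$ of
$Q\otimes_BF$.  This gives the claims on CI-dimension.
\end{proof}

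\section{Symmetry theorems}
\label{sec:theorems}

\begin{Theorem}
\label{thm:main}
For a commutative noetherian local ring $A$, the following are
equivalent.
\begin{enumerate}
\item[(i)] All finitely generated $A$-modules $M$ and $N$ of finite
CI-dimension satisfy
\[
  \Ext_A^{\gg0}(M,N)=0\;\Leftrightarrow\;\Ext_A^{\gg0}(N,M)=0.
\]
\item[(ii)] All such modules satisfy $\cx_A(M,N)=\cx_A(N,M)$.
\item[(iii)] Either $A$ has property {\rm (P)}, or each finitely generated
$A$-module of finite CI-dimension has finite projective dimension.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $A$ has property (P), then (ii) holds by theorem \ref{thm:abstract}.
Under the other alternative in (iii), both complexities are zero.  So
(iii) implies (ii), which clearly implies (i).  Theorem
\ref{thm:necessity} says that (i) fails if (iii) does.
\end{proof}

\begin{Remark}
For Gorenstein rings, (i) is the CI-dimension case of
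\cite[thm.\ 4.1]{J}.  For complete intersections, (ii) is due to
\cite{AB}.
\end{Remark}

\begin{Theorem}
\label{thm:small}
The conditions of theorem \ref{thm:main} hold in each of the following
cases.
\begin{enumerate}
\item[(i)] $\codepth A\leqslant4$.
\item[(ii)] $A$ is Cohen-Macaulay, and its multiplicity is less than
\[
  \max\{\,16,\ 4(\codepth A-1)\,\}.
\]
\item[(iii)] $\fm^3=0$.
\end{enumerate}
On the other hand, for each field $k$, the artinian ring
\[
  A=k[x,y_1,y_2,y_3,u]/(x^2,\ u^2,\ y_iy_{i+1},\ y_i^2-xy_{i+1}
  \mid i\in\mathbb Z/3)
\]
has codepth $5$, multiplicity $16$ and $\fm^4=0$, and has modules $M$ and
$N$ of finite CI-dimension with $\Ext_A^i(N,M)=0$ and $\Ext_A^i(M,N)\neq0$
for all $i\geqslant1$.
\end{Theorem}

\begin{proof}
If condition (iii) of theorem \ref{thm:main} fails, then proposition
\ref{pro:small} excludes all three cases.  The displayed ring is
$B[u]/(u^2)$ for the ring $B$ of proposition \ref{pro:example}, so it has
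Hilbert series $(1+t)(1+4t+3t^2)$.  Lemma \ref{lem:dual} supplies the
modules.
\end{proof}

\begin{Theorem}
\label{thm:onemodule}
Let $A$ have property {\rm (G)}, and let $M$ and $N$ be finitely generated
$A$-modules.  If $M$ has reducible complexity and $N$ has finite
G-dimension, then
\[
  \Ext_A^{\gg0}(M,N)=0\;\Leftrightarrow\;\Ext_A^{\gg0}(N,M)=0.
\]
If $M$ has finite CI-dimension and $N$ has finite G-dimension, then
$\cx_A(M,N)=\cx_A(N,M)$.

Moreover, a local ring $B$ has property {\rm (G)} if and only if
\eqref{equ:symmetry} holds over $B[u]/(u^2)$ whenever one module has
finite CI-dimension and the other has finite G-dimension.
\end{Theorem}

\begin{proof}
The first part is contained in theorem \ref{thm:abstract}.  If $B$ has
property (G), then so does $B[u]/(u^2)$ by proposition \ref{pro:ascent},
and the first part applies.  If not, then lemma \ref{lem:dual} gives a
pair of modules violating \eqref{equ:symmetry}.
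\end{proof}

\begin{Remark}
A Gorenstein ring has property (G) and all its modules have finite
G-dimension, so theorem \ref{thm:onemodule} contains
\cite[cor.\ 4.2]{Sa}.  It also applies to the rings of remark
\ref{rmk:Golod}.  The condition on $N$ cannot be omitted, since for $M=A$
the equivalence would say that $\Ext_A(N,A)$ is bounded.

Whether properties (P) and (G) are equivalent is not decided here.  If
they are, then the rings in theorem \ref{thm:main} also satisfy the one
module form of symmetry.
\end{Remark}

\end{document}
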